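# Automating Bottom-Up Knowledge Compilation is NP-Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

A bottom-up compiler turns a CNF formula into a decision diagram or a circuit by conjoining its clauses, and its cost depends heavily on the order in which it does so. We show that a good order cannot be found efficiently unless P = NP. For every $\varepsilon>0$, it is NP-hard to distinguish between two kinds of 3-CNF formulas with $N$ clauses. Those of the first kind can be refuted by conjoining the clauses one at a time into OBDD of width at most 9. For those of the second kind, every bottom-up refutation has an intermediate result of size $2^{N^{1-\varepsilon}}$, even if it uses unstructured DNNF. Hence the proof systems OBDD($\land$) and OBDD($\land,r$), and their analogues for SDD and DNNF, are not automatable unless P = NP. Hardness persists, with a gap exceeding every quasi-polynomial, when the variable order is supplied with the input.

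## 1 Introduction

A bottom-up compiler represents each clause of its input in a tractable format, such as OBDD (Bryant 1986) or SDD (Darwiche 2011), and conjoins the pieces until it has a representation of the whole formula. On an unsatisfiable input, such a run is a refutation. This gives the proof system OBDD($\land$) (Atserias, Kolaitis, and Vardi 2004), its extension OBDD($\land,r$) in which the variable order may change (Itsykson et al. 2020), and similar systems for structured circuits (de Colnet and Mengel 2022; Micun and Berkholz 2026).

The compiler must decide how to order the conjunctions and the variables. In practice this is done heuristically (Narodytska and Walsh 2007; Choi and Darwiche 2013). Lower bounds for the systems above show that on some formulas all decisions are bad. They do not tell us whether a cheap run can be *found* when there is one. In proof complexity, this is the question of *automatability* (Bonet, Pitassi, and Raz 2000). Automating is NP-hard for resolution (Atserias and Müller 2020), cutting planes (Göös et al. 2020) and several algebraic systems (de Rezende et al. 2021). Itsykson and Riazanov (2022) proved the same for OBDD proofs with a *weakening* rule, which replaces a line by any of its consequences. Compilers have no such rule, since they must preserve equivalence. To our knowledge, the question has remained open for all of the above systems without weakening, including OBDD($\land$).

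We settle it for all of them with a single reduction.

**Theorem 1 (informal).** *It is NP-hard to distinguish formulas that have a bottom-up refutation by constant-width OBDD from formulas whose bottom-up refutations all need DNNF of exponential size.*

The difficulty is not confined to choosing the variable order. With a smaller gap, the problem stays NP-hard when a good variable order is given. Both results also hold for the compilation of satisfiable formulas.

Our formulas have many unsatisfiable cores, obtained by choosing one way to satisfy each constraint of a constraint satisfaction problem. Each choice brings in some edges of a fixed graph. Consistent choices bring in only matchings or stars, which are easy for OBDD. If the problem has no solution, then a PCP theorem forces many conflicting choices. Their edges form a graph so well connected that, however it is shared between the two premises of the last conjunction, one premise needs a large DNNF.

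## 2 Preliminaries

We identify a CNF formula $F$ with its set of clauses and write $|F|$ for their number. A subformula is a subset. Logarithms are in base 2.

### Decision Diagrams and DNNF

Let $\pi$ be an order of the variables of a Boolean function $f$. The *$\pi$-width* of $f$ is the maximum, over the prefixes of $\pi$, of the number of distinct subfunctions obtained by assigning the variables of the prefix. A function of $n$ variables with $\pi$-width $w$ has an OBDD in order $\pi$ with at most $w(n+1)$ nodes.

A *DNNF* (Darwiche 2001) is a circuit with binary $\land$- and $\lor$-gates over literals and constants, in which the two inputs of each $\land$-gate mention disjoint sets of variables. Its size is its number of gates, and $\mathit{var}(g)$ is the set of variables below the gate $g$. Assigning values to variables does not increase the size. OBDD, SDD, structured DNNF and nondeterministic read-once branching programs (1-NBP) all translate into DNNF of polynomial size.

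### Bottom-Up Refutations

A *DNNF($\land$) compilation* of $F$ is a sequence of DNNF, called lines, the last of which is equivalent to $F$. Each line must be equivalent to a clause of $F$, to an earlier line, or to the conjunction of two earlier lines. If $F$ is unsatisfiable, we speak of a *refutation*. By induction, every line is equivalent to a subformula of $F$.

The usual systems are restrictions of this one. In OBDD($\land$), all lines are OBDD in one order. In OBDD($\land,r$), the order may change, but the premises of a conjunction must share it. For SDD and structured DNNF, vtrees take the place of orders.

The most restricted runs we consider are *schedules*. A schedule of $F$ is an ordering $C_1,\dots,C_N$ of its clauses, and its $\pi$-width is the largest $\pi$-width of a conjunction $C_1\land\dots\land C_i$.

We call a proof system *conjunctive* if it has the following two properties.

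- A schedule of $\pi$-width $w$ for an unsatisfiable $F$ yields a refutation of size polynomial in $w$ and the length of $F$.
- A refutation of size $s$ yields a DNNF($\land$) refutation whose lines have size polynomial in $s$.

The systems with conjunction over OBDD, SDD, deterministic or general structured DNNF, 1-NBP and DNNF are all conjunctive. This holds whether they are tree-like or dag-like, and with or without restructuring.

A system is *automatable in time $t$* if some algorithm, given an unsatisfiable $F$, outputs a refutation in time $t(\ell+s)$. Here $\ell$ is the length of $F$ and $s$ is the size of its smallest refutation in the system.

### Constraint Satisfaction with Lists

An *instance* $I$ has a set $V$ of *sites*, a set $\Sigma$ of *labels*, and constraints $K_1,\dots,K_m$. A constraint is a list of *options*. An option assigns labels to a nonempty set of sites, and we view it as a set of pairs $(v,a)$. An assignment $V\to\Sigma$ satisfies a constraint if it extends one of its options. The *arity* is the largest size of an option, and $|I|$ is $|V|+|\Sigma|$ plus the total size of all options.

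**Theorem 2** (Dinur et al. 2011). *For every $0<\beta<1$ there are a constant $q$ and a polynomial-time algorithm that maps every sufficiently large 3-CNF formula $\varphi$ of size $n$ to an instance of arity at most $q$ with the following property. If $\varphi$ is satisfiable, then so is the instance. Otherwise, no assignment satisfies more than a $2^{-(\log n)^\beta}$ fraction of its constraints.*

The theorem is usually stated for a verifier with logarithmic randomness, constantly many queries and an alphabet of at most polynomial size. The options are the accepting views of this verifier.

A *list assignment* gives each site $v$ a set $\Lambda(v)\subseteq\Sigma$. It satisfies $I$ if every constraint has an option $o$ such that $a\in\Lambda(v)$ for all $(v,a)\in o$. We say that $I$ *requires $L$ labels* if every satisfying list assignment has a list of size at least $L$. The passage from Theorem 2 to lists is standard, see Dinur and Safra (2004).

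**Lemma 1.** *Let $0<\beta<1$ and $L=\lceil 2^{(\log n)^\beta}\rceil$. A sufficiently large 3-CNF formula $\varphi$ of size $n$ can be mapped in polynomial time to an instance $I$ with $|\Sigma|\ge L$ in which every constraint has an option. If $\varphi$ is satisfiable, then so is $I$. Otherwise $I$ requires $L$ labels.*

*Proof.* Apply Theorem 2 with some $\beta'\in(\beta,1)$, and add unused labels if necessary. Suppose that lists of size less than $L$ satisfy the instance. Pick a label from each nonempty list uniformly and independently, and label the other sites arbitrarily. Each constraint is satisfied with probability at least $L^{-q}$, which exceeds $2^{-(\log n)^{\beta'}}$ for large $n$. So $\varphi$ is satisfiable.

If some constraint has no option, then $\varphi$ is unsatisfiable. In this case we output instead one site with $L$ constraints, each prescribing a different label. ∎

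### Labelled Graphs

Graphs have no loops but may have parallel edges. A *labelled graph* $G=(W,E)$ has no isolated vertices and has a label from $\Sigma$ on each edge, with every label used.

We treat vertices as Boolean variables. Following Razgon (2014), we give each edge $e=xy$ a private variable $z_e$ and a clause
$$C_e=x\lor y\lor z_e .$$
For $E'\subseteq E$, let $\Phi(E')=\bigwedge_{e\in E'}C_e$.

Fix an order of these variables. A label $a$ has *load at most 2* if every prefix contains at most two variables that occur, together with a variable outside the prefix, in a clause $C_e$ with $e$ labelled $a$.

Consider a rooted binary tree with leaf set $W$. An edge *crosses* a node of the tree if exactly one of its ends lies below that node. The *maximum matching width* $\mathrm{mmw}(W,E')$ (Vatshelle 2012) is the largest integer $w$ such that every such tree has a node crossed by $w$ pairwise disjoint edges of $E'$.

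**Definition 1.** A labelled graph is *$(L,\mu)$-robust* if the following holds for every set $A$ of $L$ labels. Whenever $E_1\cup E_2$ contains all edges with a label in $A$, we have $\mathrm{mmw}(W,E_1)\ge\mu$ or $\mathrm{mmw}(W,E_2)\ge\mu$.

## 3 Hardness of Automating Conjunctive Proof Systems

We now state our results precisely and derive them from four lemmas, which are proved in Sections 4 to 6.

**Theorem 1.** *For every $0<\varepsilon<1$ there is a polynomial-time algorithm that maps every sufficiently large 3-CNF formula $\varphi$ to an unsatisfiable 3-CNF formula $F$, with $N=|F|$, such that:*

1. *if $\varphi$ is satisfiable, then $F$ has a schedule of $\pi$-width at most 9 for some order $\pi$;*
2. *otherwise, every DNNF($\land$) refutation of $F$ has a line of size at least $2^{N^{1-\varepsilon}}$.*

Every schedule of $F$ has width $2^{O(N)}$, so the gap is optimal up to $\varepsilon$. In the next theorem, the reduction also reveals the variable order.

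**Theorem 3.** *For every $0<\varepsilon<1$ there is a polynomial-time algorithm that maps every sufficiently large 3-CNF formula $\varphi$ to an unsatisfiable 3-CNF formula $F$, with $N=|F|$, and an order $\pi$ such that:*

1. *if $\varphi$ is satisfiable, then $F$ has a schedule of $\pi$-width at most 9;*
2. *otherwise, every DNNF($\land$) refutation of $F$ has a line of size at least $2^{2^{(\log N)^{1-\varepsilon}}}$.*

In both reductions $N$ tends to infinity with the size of $\varphi$.

**Corollary 1.** *If a conjunctive proof system is automatable in polynomial time, then $\mathrm{P}=\mathrm{NP}$. If it is automatable in quasi-polynomial time, or in time $t(x)=2^{x^{o(1)}}$, then 3SAT can be decided in time of the same kind.*

*Proof.* Run the automating algorithm on the formula of Theorem 1 with $\varepsilon=1/2$. In case 1, it halts within $t(N^c)$ steps for a constant $c$. In case 2, it needs $2^{\Omega(\sqrt N)}$ steps just to write its output. For large $N$ the first bound is the smaller one, so running the algorithm for $t(N^c)$ steps decides whether $\varphi$ is satisfiable. ∎

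By Theorem 3, the conclusions for polynomial and quasi-polynomial time hold even for an algorithm that is given $\pi$ and only has to compete with the best schedule for $\pi$.

We pass to satisfiable inputs by a device of de Colnet and Mengel (2022).

**Corollary 2.** *Theorems 1 and 3 hold, with width 10 in place of 9, for compilations of 4-CNF formulas that are equivalent to a single variable.*

*Proof.* Add a new variable $y$ to every clause of $F$ and put it first in the order. The new formula is equivalent to $y$, and the width of each schedule grows by at most one. Setting $y=0$ in all lines of a compilation gives a refutation of $F$ whose lines are no larger. ∎

Let us relate these results to earlier hardness results. In the reductions descending from Atserias and Müller (2020), the short proofs are resolution refutations. OBDD proofs with weakening simulate resolution, but OBDD($\land$) does not (Buss et al. 2018), so that approach does not carry over. In fact, our formulas have linear-size tree-like resolution refutations in *both* cases.

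The hardness of OBDD minimization (Bollig and Wegener 1996; Sieling 2002) concerns the variable order for a single function, whereas Theorem 3 fixes this order. Our use of constraint satisfaction is closer to Alekhnovich et al. (2001), who encode a monotone selection problem to show that minimum proof length is hard to approximate. Their inapproximability factor is subpolynomial and so does not rule out automatability. In our reduction, the number of labels selected at a site enters the *exponent* of the proof size.

### The Formulas

Let $I$ be an instance in which every constraint has between 1 and $r$ options, and let $G=(W,E)$ be a graph labelled by $\Sigma$. For each site $v$, take $2r+1$ *copies* of $G$. No two copies share a variable, whether or not they belong to the same site. For an option $o$, let $E(o)$ contain, for each $(v,a)\in o$, the edges labelled $a$ in all copies for $v$.

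Next we build a directed network, starting from nodes $p_0,\dots,p_m$. For each option $o$ of $K_i$, add a path $P_o$ from $p_{i-1}$ to $p_i$ with new inner nodes and with one arc for each edge of $E(o)$. We say that this arc *carries* the edge. Each node of the network is a further Boolean variable.

The formula $F(I,G)$ consists of:

- the unit clauses $p_0$ and $\overline{p}_m$;
- the *edge clause* $C_e$, for every edge $e$ of every copy;
- the three *arc clauses* $\overline{u}\lor\overline{x}\lor u'$, for every arc $(u,u')$, where $x$ ranges over the variables of $C_e$ and $e$ is the edge carried by the arc.

Resolving $C_e$ with the three arc clauses gives $\overline{u}\lor u'$. Chaining these clauses along any path from $p_0$ to $p_m$ refutes the formula, so $F(I,G)$ is always unsatisfiable.

Since $2r+1\le 3|I|$, there are at most $3|I|^2|E|$ edge clauses and at most $9|I|^2|E|$ arc clauses. Thus
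$$|E|\le |F(I,G)|\le 14\,|I|^2|E|. \tag{1}$$

A single path turns a satisfiable formula into an unsatisfiable one, in the spirit of the lifting theorem of Micun and Berkholz (2026). The choice between paths is what makes short refutations hard to find.

The first two lemmas treat the two cases of the reduction.

**Lemma 2.** *Suppose that each label $a$ has load at most 2 in some order $\pi_a$ of the variables of $G$. If $I$ is satisfiable, then $F(I,G)$ has a schedule of $\pi$-width at most 9 for some $\pi$. If all $\pi_a$ are the same order, then $\pi$ can be computed in polynomial time from $I$, $G$ and that order.*

**Lemma 3.** *If $I$ requires $L$ labels and $G$ is $(L,\mu)$-robust with $\mu>0$, then every DNNF($\land$) refutation of $F=F(I,G)$ has a line of size $\Omega\big((4/3)^\mu/|F|\big)$.*

The other two supply the graphs.

**Lemma 4.** *There is a constant $d$ with the following property. Given $\Sigma$ with $|\Sigma|\ge d$ and a square $k\ge16$, one can construct in time polynomial in $|\Sigma|$ and $k$ a $(d,k/64)$-robust graph with between $k$ and $d|\Sigma|^dk$ edges. Each label has load at most 2 in some order.*

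**Lemma 5.** *Given $\Sigma$ and $L$ with $12\le L\le|\Sigma|$, one can construct in polynomial time an $(L,L/12)$-robust graph with $L|\Sigma|$ edges, together with one order in which all labels have load at most 2.*

*Proof of Theorem 1.* Compute $I$ by Lemma 1 with $\beta=1/2$. For large $\varphi$ we have $L\ge d$. Let
$$Q=14\,|I|^2d\,|\Sigma|^d \qquad\text{and}\qquad k=\lceil Q^{1/\varepsilon}\rceil^2,$$
both of which are polynomial in the size of $\varphi$. Take $G$ from Lemma 4 and output $F=F(I,G)$. Case 1 follows from Lemma 2.

By (1), we have $k\le N\le Qk\le k^{1+\varepsilon/2}$, and hence $k\ge N^{1-\varepsilon/2}$. If $\varphi$ is unsatisfiable, then $I$ requires $d$ labels. Lemma 3 then gives a line of size $\Omega((4/3)^{k/64}/N)$, which is at least $2^{N^{1-\varepsilon}}$ for large $N$. ∎

*Proof of Theorem 3.* Compute $I$ and $L$ by Lemma 1 with some $\beta\in(1-\varepsilon,1)$, and take $G$ from Lemma 5. Output $F=F(I,G)$ and the order $\pi$ of Lemma 2, which gives case 1.

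By (1), we have $L\le N\le n^{O(1)}$. If $\varphi$ is unsatisfiable, then Lemma 3 gives a line whose size has logarithm $\Omega(L)-O(\log n)$. Since $L\ge 2^{(\log n)^\beta}$ and $(\log N)^{1-\varepsilon}=o((\log n)^\beta)$, this logarithm exceeds $2^{(\log N)^{1-\varepsilon}}$ for large $n$. ∎

## 4 From Satisfying Assignments to Narrow Schedules (Lemma 2)

A solution of $I$ selects a path through the network, and the schedule follows this path.

*Proof of Lemma 2.* Let $\alpha:V\to\Sigma$ satisfy $I$. The order $\pi$ lists the network nodes first and then the copies one after another. Each copy for $v$ is listed in the order $\pi_{\alpha(v)}$. If all $\pi_a$ coincide, then $\pi$ does not depend on $\alpha$.

For each constraint, choose an option that $\alpha$ extends. The corresponding paths form a path $u_0,\dots,u_h$ from $p_0$ to $p_m$. Let $e_j$ be the edge carried by $(u_{j-1},u_j)$, and let $E_j=\{e_1,\dots,e_j\}$. Every edge of $E_h$ that lies in a copy for $v$ has label $\alpha(v)$.

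The schedule begins with $p_0$. For $j=1,\dots,h$, it adds $C_{e_j}$, unless this clause is already present, and then the three arc clauses of $(u_{j-1},u_j)$. It ends with $\overline{p}_m$, followed by all remaining clauses.

In the presence of $u_{j-1}$ and $C_{e_j}$, the three arc clauses are together equivalent to $u_j$. By induction, every conjunction formed during round $j$ is therefore equivalent to
$$(u_0\land\dots\land u_{j-1})\ \land\ \Phi(E_j)\ \land\ \Big(u_j\lor\bigwedge_{x\in X}\overline{x}\Big)$$
for some set $X$ of variables of $C_{e_j}$.

Fix a prefix of $\pi$, and count the nonzero subfunctions of each factor.

- The first factor has at most one.
- The second has at most four. The prefix splits at most one copy, and by the bound on the load, a nonzero subfunction is determined by the values of at most two variables.
- The third has at most two. As $u_j$ precedes $X$, a nonzero subfunction is determined by the value of $u_j$, if this variable has been assigned.

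The conjunction thus has at most eight nonzero subfunctions, and its $\pi$-width is at most 9. The initial conjunction $p_0$ has width at most 2. Once $\overline{p}_m$ has been added, the conjunction is the constant 0. ∎

## 5 From Refutations to Hard Satisfiable Formulas (Lemma 3)

We examine the two premises of the first unsatisfiable line and restrict one of them to a satisfiable formula that is hard to represent. This strategy was used for Tseitin formulas by Itsykson et al. (2020) and by de Colnet and Mengel (2022). Their premises share an order or a vtree. Ours need not, because robustness makes one premise hard on its own.

We first bound the DNNF size of $\Phi(E')$. The proof uses the rectangle method of Bova et al. (2016). For related bounds in terms of graph width, see Razgon (2014) and Amarilli et al. (2020).

**Lemma 6.** *If $w=\mathrm{mmw}(W,E')\ge1$, then every DNNF for $\Phi(E')$ has size $\Omega\big((4/3)^w/(|W|+|E'|)\big)$.*

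*Proof.* Let $Z=W\cup\{z_e: e\in E'\}$. Assign any variables outside $Z$ arbitrarily and eliminate the constants. Then make the circuit *smooth*: by conjoining subcircuits $x\lor\overline{x}$, arrange that both inputs of each $\lor$-gate mention the same variables and that the output mentions all of $Z$. This multiplies the size by $O(|Z|)$. It suffices to show that the smooth circuit has at least $(4/3)^w$ gates.

A *certificate* is obtained by starting at the output and keeping both inputs of each $\land$-gate reached and one input of each $\lor$-gate reached. It is a tree in which every variable of $Z$ occurs at exactly one leaf. Its leaves therefore specify an assignment. The assignments specified in this way are exactly the models of the circuit.

For a gate $g$, let $R_g$ be the set of models that have a certificate through $g$. We can exchange the subtrees at $g$ of two such certificates. So, if $\sigma,\sigma'\in R_g$, then the assignment that agrees with $\sigma$ on $\mathit{var}(g)$ and with $\sigma'$ elsewhere is in $R_g$ as well.

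For $b\in\{0,1\}^W$, let $\sigma_b$ be the extension of $b$ that sets $z_e=1$ exactly when both ends of $e$ are 0. This is a model. Take a certificate for it, delete all branches without a leaf in $W$, and suppress the nodes with one child. The result is a binary tree with leaf set $W$, and each of its nodes is a gate $g$ with the leaves $\mathit{var}(g)\cap W$ below it. Hence $\sigma_b\in R_g$ for some gate $g$ that is *wide*, meaning that $w$ disjoint edges of $E'$ have exactly one end in $\mathit{var}(g)$.

Fix a wide gate $g$ and one of these edges $e=xy$. Name its ends so that $x$ and $z_e$ are on the same side of the partition $(\mathit{var}(g),Z\setminus\mathit{var}(g))$. Suppose that $\sigma_b,\sigma_{b'}\in R_g$ with $b(x)=0$, $b(y)=1$ and $b'(y)=0$. Combine $\sigma_b$ on the side of $x$ with $\sigma_{b'}$ on the other side. This gives an element of $R_g$ with $x=y=z_e=0$, which falsifies $C_e$, a contradiction.

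So at most three of the four possible values of $(b(x),b(y))$ occur among the $b$ with $\sigma_b\in R_g$. The $w$ edges are disjoint, so there are at most $(3/4)^w2^{|W|}$ such $b$. All $2^{|W|}$ choices of $b$ must be covered, so there are at least $(4/3)^w$ wide gates. ∎

*Proof of Lemma 3.* A *cut* of the network consists of an index $i$ and one arc on $P_o$ for each option $o$ of $K_i$. It has at most $r$ arcs. Its *cut assignment* sets to 1 the nodes that can be reached from $p_0$ without using these arcs, and sets the other nodes to 0. This assignment satisfies both unit clauses. The arcs of the cut are the only arcs going from a 1 to a 0, so it also satisfies the arc clauses of all other arcs.

**Claim 1.** *If $F'\subseteq F$ is unsatisfiable, then every constraint has an option $o$ such that $C_e\in F'$ for all $e\in E(o)$.*

*Proof.* Otherwise there is a cut each of whose arcs carries an edge $e$ with $C_e\notin F'$. Give the nodes its cut assignment. Set all vertices of all copies to 0, and set $z_e=1$ exactly when $C_e\in F'$.

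The edge clauses in $F'$ are satisfied. For an edge $e$ carried by the cut, all three variables of $C_e$ are 0, so the arc clauses of the cut are satisfied too. Thus $F'$ is satisfiable. ∎

Call a copy *free* for $F'\subseteq F$ if some assignment to all variables outside the copy satisfies every clause of $F'$ other than the edge clauses of that copy.

**Claim 2.** *If $F'\subseteq F$ is satisfiable, then all but at most $r$ copies are free for $F'$.*

*Proof.* Let $\sigma$ be an assignment to all variables of $F$ that satisfies $F'$. On the other copies we keep the values given by $\sigma$, which satisfy their edge clauses in $F'$. It remains to choose values for the nodes.

If $\sigma(p_0)=0$, then the clause $p_0$ is not in $F'$, and we set all nodes to 0. If instead $\sigma(p_m)=1$, then $\overline{p}_m$ is not in $F'$, and we set all nodes to 1. In either case all arc clauses and all unit clauses of $F'$ are satisfied, so every copy is free.

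Otherwise, there is an $i$ with $\sigma(p_{i-1})=1$ and $\sigma(p_i)=0$. For each option $o$ of $K_i$, choose an arc $(u,u')$ of $P_o$ with $\sigma(u)=1$ and $\sigma(u')=0$. These arcs form a cut, and we use its cut assignment. Only the arc clauses of the cut need to be checked. If such a clause $\overline{u}\lor\overline{x}\lor u'$ is in $F'$, then $\sigma(x)=0$, and $x$ lies in a copy containing an edge carried by the cut. There are at most $r$ such copies, and every other copy is free. ∎

Now take a DNNF($\land$) refutation of $F$. Its first unsatisfiable line is the conjunction of two satisfiable lines $D_1\equiv F_1$ and $D_2\equiv F_2$, where $F_1,F_2\subseteq F$.

Let $\Lambda(v)$ be the set of labels $a$ such that $F_1\cup F_2$ contains $C_e$ for every edge $e$ labelled $a$ in every copy for $v$. Since $F_1\cup F_2$ is unsatisfiable, Claim 1 shows that $\Lambda$ satisfies $I$. So some site $v$ has a set $A\subseteq\Lambda(v)$ of $L$ labels.

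By Claim 2, one of the $2r+1$ copies for $v$ is free for both $F_1$ and $F_2$. Identify this copy with $G$, and let
$$E_j=\{e\in E: C_e\in F_j\}\qquad (j=1,2).$$
Since the copy is free for $F_j$, assigning the variables outside it turns $D_j$ into a DNNF for $\Phi(E_j)$ that is no larger than $D_j$. The two assignments may differ.

The set $E_1\cup E_2$ contains every edge with a label in $A$. By robustness, $\mathrm{mmw}(W,E_j)\ge\mu$ for some $j$. Finally $|W|+|E|\le3|E|\le3|F|$, so Lemma 6 gives the claimed bound on the size of $D_j$. ∎

## 6 Two Families of Robust Graphs (Lemmas 4 and 5)

In the first family, the edges of each label form a matching. In the second, they form a star.

*Proof of Lemma 4.* For every square $k$, the explicit Margulis–Gabber–Galil graph is 8-regular on $k$ vertices, and all its eigenvalues other than the largest have absolute value at most $5\sqrt2$ (Hoory, Linial, and Wigderson 2006, Theorem 8.2). Let $M$ be the 17th power of its adjacency matrix, and let $d=8^{17}$. Since $(5\sqrt2/8)^{17}<1/8$, all eigenvalues of $M$ other than the largest have absolute value at most $d/8$.

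Let $B$ be the $d$-regular bipartite graph with biadjacency matrix $M$. It has $2k$ vertices and $dk$ edges. Consider a vertex set $S$ with $|S|\le k/4$, and let $S_1,S_2$ be its parts on the two sides. By the expander mixing lemma, the number of edges inside $S$ is at most
$$\frac{d|S_1||S_2|}{k}+\frac d8\sqrt{|S_1||S_2|}\ \le\ \frac{d|S|^2}{4k}+\frac{d|S|}{16}\ \le\ \frac{d|S|}{8}. \tag{2}$$

By Kőnig's theorem, we can split $B$ into $d$ perfect matchings in polynomial time. Let $G$ be the disjoint union of graphs $B_A\cong B$, one for each $d$-element set $A\subseteq\Sigma$. The $d$ matchings of $B_A$ are labelled bijectively by $A$. The number of edges of $G$ is as claimed.

The edges with a given label form a matching of $G$. Any order that lists the three variables of each of their clauses consecutively gives this label load at most 2.

For robustness, suppose that $E_1\cup E_2$ contains all edges with a label in $A$. One of the two sets, say $E_1$, contains at least $dk/2$ edges of $B_A$. Take any binary tree with leaf set $W$, and mark the $2k$ vertices of $B_A$.

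While more than $k/4$ marked leaves remain, choose a lowest node with more than $k/8$ marked leaves below it. Make these leaves a *part* and unmark them. The chosen node is not a leaf, and each of its children had at most $k/8$ marked leaves below it, so the part has size at most $k/4$. At most 16 nodes are chosen. The leaves still marked at the end form one more part, also of size at most $k/4$.

By (2), at most $dk/4$ edges of $B_A$ lie inside parts. Hence at least $dk/4$ edges of $E_1$ join different parts. Each of them crosses a chosen node, namely the node of whichever of its two parts was formed first. So some chosen node is crossed by at least $dk/64$ of these edges. At least $k/64$ of those belong to the same perfect matching of $B_A$. Therefore $\mathrm{mmw}(W,E_1)\ge k/64$. ∎

*Proof of Lemma 5.* Let $G$ be the complete bipartite graph with sides $\{x_a:a\in\Sigma\}$ and $\{y_1,\dots,y_L\}$, where $x_ay_j$ has label $a$.

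The order lists all $x_a$ first. Then, for $j=1,\dots,L$, it lists $y_j$ followed by the private variables of the edges at $y_j$. Fix a prefix and a label $a$. The only variables of the prefix that can share a clause of label $a$ with a later variable are $x_a$ and the last $y_j$ in the prefix. So every label has load at most 2.

The edges with labels in an $L$-element set form a $K_{L,L}$. If $E_1\cup E_2$ contains them, then one of the two sets, say $E_1$, contains at least $L^2/2$ edges on these $2L$ vertices. Repeatedly deleting vertices of degree less than $L/4$ leaves a nonempty subgraph $H$ with edges in $E_1$ and minimum degree $\delta\ge L/4\ge3$.

In any binary tree with leaf set $W$, choose a lowest node with more than $\delta/3$ vertices of $H$ below it. It has at most $2\delta/3$ of them below it. Each of these vertices therefore has more than $\delta/3$ neighbours in $H$ that are not below the node. Choosing greedily, we find $\lceil\delta/3\rceil\ge L/12$ disjoint edges that cross the node. ∎

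## 7 Conclusion

We have shown that, unless P = NP, no polynomial-time strategy for bottom-up compilation stays within a subexponential factor of the best run on all inputs. This holds even when the best run uses only constant-width OBDD and the strategy may use arbitrary DNNF. In particular, none of the usual proof systems without weakening is automatable.

Two questions remain. First, our gap for a given variable order is not exponential. It is limited by Theorem 2, and under the sliding scale conjecture (Bellare et al. 1993) the same proof gives $2^{N^{\Omega(1)}}$. Can this be shown unconditionally? Second, our formulas are hard because they have many unsatisfiable cores. Is automating OBDD($\land$) still hard on minimally unsatisfiable formulas?
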